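\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\d{\partial}
\def\S{\mathcal S}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\N{\mathcal N}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}

\title[Critical damping for the NLS equation]{On the critical damping coefficient for the slightly supercritical NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing NLS equation with a nonlinear damping of the same power, for a small critical Sobolev exponent $s_c>0$, and we determine how much damping is needed to prevent blow-up. In every dimension, self-similar blow-up occurs for all damping coefficients below $(\frac{2\pi}{d+2}-o(1))\,s_c/|\log s_c|$. In dimension $d\ge3$, a coefficient $\kappa\, s_c/|\log s_c|$ makes all radial solutions of any prescribed size global, and $\kappa$ may be taken arbitrarily close to $\frac{2\pi}{d+2}$ when this size is close to that of the ground state. Without symmetry, and in all dimensions, we locate the threshold up to the logarithmic factor.

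The arrest of collapse follows from a unique continuation estimate in self-similar variables, which gives a lower bound on the mass radiated by any collapsing radial solution. The blow-up solutions are obtained by localizing an exact self-similar solution of the damped equation. No numerically verified spectral property is used.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the focusing NLS equation with a nonlinear damping of the same power,
\begin{equation}\label{eq:main}
\ii\d_t\psi+\Delta\psi+(1+\ii\eta)|\psi|^{2\sigma}\psi=0,\qquad \psi(0)=\psi_0\in H^1(\R^d),
\end{equation}
where $\eta\ge0$ and the critical exponent
\[
s=s_c=\frac d2-\frac1\sigma
\]
is small and positive. We ask how large $\eta$ must be in order to rule out finite time blow-up.

Nonlinear damping models multiphoton absorption, and it has been proposed as a way to continue NLS solutions past collapse \cite{Fi,FK}. If the damping has a higher, energy-subcritical power, every $\eta>0$ yields global solutions \cite{AnSp,ACS}. The same holds for \eqref{eq:main} when $s=0$ \cite{Da}. For $s>0$ the size of $\eta$ matters. Antonelli, Carles and Sparber \cite{ACS} proved global existence for $\eta\ge\min(\sigma,\sqrt\sigma)$, while the simulations in \cite{FK} indicated blow-up for small $\eta$. Antonelli and Shakarov \cite{AS} confirmed this for small $s$, $d\le3$ and $\eta\le s^3$. Their proof adapts \cite{MRS} and, for $d\ge2$, uses a spectral property that has been checked numerically. They left open whether the condition of \cite{ACS} is sharp. These results place the transition somewhere between $s^3$ and a constant.

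We show that it takes place at the order $s/|\log s|$, and we identify the constant. Let $Q$ be the mass-critical ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^{1+4/d}=0$. We set
\[
M_c=\|Q\|_{L^2}^2,\qquad \kappa_*=\frac{2\pi}{d+2},\qquad
\mathcal M(f)=\|f\|_{L^2}^{2(1-s)}\|\nabla f\|_{L^2}^{2s}.
\]
The size $\mathcal M$ is invariant under the scaling of \eqref{eq:main}. For $m>M_c$, let $\eta_c(s,m)$ be the supremum of those $\eta$ for which some datum with $\mathcal M(\psi_0)\le m$ blows up in finite time. We define $\eta_c^{\rm rad}(s,m)$ in the same way for radial data.

\begin{theorem}\label{thm:main}
If $d\ge3$, then for every $m>M_c$
\[
\kappa_*\le\liminf_{s\to0}\frac{|\log s|}{s}\,\eta_c^{\rm rad}(s,m)\le\limsup_{s\to0}\frac{|\log s|}{s}\,\eta_c^{\rm rad}(s,m)<\infty,
\]
and the upper limit tends to $\kappa_*$ as $m\downarrow M_c$. Moreover, for all $d\ge1$ and $m>M_c$,
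\[
(\kappa_*-o(1))\frac{s}{|\log s|}\le\eta_c(s,m)\le C_d\,m\,s\qquad\text{as }s\to0.
\]
\end{theorem}

The size $m$ is arbitrary, so the upper bounds are large data results for a supercritical focusing equation. Some questions remain. The range of $s$ in which our bounds hold depends on $m$. We obtain the logarithm in the upper bound only for radial data and $d\ge3$, and the exact constant only as $m\downarrow M_c$. In contrast with \cite{AS}, we do not prove that the blow-up is stable.

\subsection{Arrest and formation of singularities}
The threshold can be guessed as follows. A core $\lambda^{-1/\sigma}Q(x/\lambda)$ has mass about $\lambda^{2s}M_c$. To shrink with $-\lambda\lambda'=b$, it must lose mass at the relative rate $2sb$ in its own time unit. The damping removes mass at the rate $(d+2)\eta$, and radiation at a rate of order $e^{-\pi/b}$ \cite{SS}. The balance
\begin{equation}\label{eq:balance}
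2sb\approx(d+2)\eta+Ce^{-\pi/b}
\end{equation}
can be solved for $b$ only if $\eta\le(\kappa_*+o(1))s/|\log s|$. The next two theorems make this rigorous, and together they imply Theorem \ref{thm:main}.

\begin{theorem}\label{thm:arrest}
In each of the following cases there is $s_0>0$ such that, for $0<s<s_0$, every solution of \eqref{eq:main} with $\mathcal M(\psi_0)\le m$ is global and scatters in $H^1$.
\begin{enumerate}
\item[(i)] $d\ge1$, $m$ is arbitrary, and $\eta\ge C_d\,m\,s$.
\item[(ii)] $d\ge3$, $m$ is arbitrary, $\psi_0$ is radial, and $\eta\ge\kappa(m)\,s/|\log s|$ with $\kappa(m)$ large enough.
\item[(iii)] $d\ge3$, $\kappa>\kappa_*$ is arbitrary, $m>M_c$ is close enough to $M_c$ depending on $\kappa$, $\psi_0$ is radial, and $\eta\ge\kappa\, s/|\log s|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bu}
Let $d\ge1$, $0<\kappa<\kappa_*$ and $m>M_c$. If $s$ is small enough, then for every $0\le\eta\le\kappa s/|\log s|$ there is a radial $\psi_0\in H^1$ with $\mathcal M(\psi_0)\le m$ whose solution blows up at a finite time $T$. Its rate is $\|\nabla\psi(t)\|_{L^2}^2\sim(T-t)^{-(1-s)}$, with constants depending on $s$.
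\end{theorem}

Part (i) of Theorem \ref{thm:arrest} is a short consequence of the dissipation of mass, in the spirit of \cite{CH}. The main difficulty lies in (ii) and (iii). A large solution need not be close to a soliton, so modulation analysis is not available. Moreover, the damping can create radiation of very large energy, so virial identities give little control. We work instead at the level of the mass. We show that a collapse with rate $b$ is either confined enough to be strongly damped, or else radiates at least $e^{-\pi/b}$. Since the total radiation is bounded by the initial mass, the second alternative cannot last. The key estimate, Lemma \ref{lem:carl}, is related to the exponential resolvent bounds of Burq and Datchev \cite{Bu,Dat}.

The same radiation mechanism underlies the log-log lower bound of Merle and Rapha\"el near the ground state \cite{MR}. Lower bounds on the mass-critical blow-up rate for arbitrary mass were recently obtained by Kwak and Kwon \cite{KK}. We do not use these results.

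For Theorem \ref{thm:bu} we construct a self-similar profile that includes the damping, whose existence was left open in \cite{AS}. For $\eta=0$ and small $s$, such profiles were constructed by Bahri, Martel and Rapha\"el \cite{BMR}, also by matching ODE solutions. For the complex Ginzburg--Landau equation, branches of profiles with a turning point in the dissipation parameter were found numerically in \cite{PS}, studied asymptotically in \cite{BRW}, and validated with computer assistance in \cite{DF}. We localize our profile by solving backward from the singularity, as in \cite{BW}.

\section{Preliminaries}
We write $F(z)=|z|^{2\sigma}z$, $p=2\sigma+2$, $p_0=2+\frac4d$ and $\|\cdot\|_n=\|\cdot\|_{L^n(\R^d)}$. For a time interval $I$, we let $L^n(I)=L^n(I\times\R^d)$ and $\S(I)=L^\infty(I,L^2)\cap L^{p_0}(I)$. The exponent $s$ is always small. Constants in $\lesssim$ and $\sim$ do not depend on $s$, $\eta$ or $b$. By the Gagliardo--Nirenberg inequality,
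\begin{equation}\label{eq:emb}
\|u\|_{L^n(I)}\lesssim\|u\|_{\S(I)}^{1-\gamma}\|\nabla u\|_{\S(I)}^{\gamma},\qquad \gamma=\tfrac d2-\tfrac{d+2}n,\quad p_0\le n\le p_0+\tfrac1d.
\end{equation}
For $n=\sigma(d+2)$ we have $\gamma=s$.

We shall use the Strichartz estimate \cite{Ca}, the local smoothing estimate \cite{CS,KY} together with the Christ--Kiselev lemma, and the weighted radial estimate of \cite{KVZ}.

\begin{theorem}\label{thm:lin}
Let $(\ii\d_t+\Delta)u=f_1+f_2$ on an interval $I\ni t_0$, and let $B=\|u(t_0)\|_2+\|f_1\|_{L^1(I,L^2)}+\|f_2\|_{L^{p_0'}(I)}$. Then $\|u\|_{\S(I)}\lesssim B$. If $d\ge3$, then $\|\phi u\|_{L^2(I,H^{1/2})}\lesssim_\phi B$ for every $\phi\in C_c^\infty(\R^d)$. If moreover $u$ is radial, then $\||x|^{(d-1)/2}u\|_{L^4(I,L^\infty)}\lesssim B$. The constants do not depend on $I$.
\end{theorem}

The last estimate and H\"older's inequality give, for some $c=c(d)>0$,
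\begin{equation}\label{eq:ext}
\|u\|_{L^{p_0}(I\times\{|x|\ge\rho\})}\lesssim(|I|/\rho^2)^{c}B.
\end{equation}

Equation \eqref{eq:main} is locally well posed in $H^1$, and a solution extends as long as its $H^1$ norm stays bounded \cite{ACS,Ca}. Let $P(t)=\|\psi(t)\|_p^p$ and $E=\frac12\|\nabla\psi\|_2^2-\frac1pP$. Then
\begin{equation}\label{eq:laws}
\frac{d}{dt}\|\psi\|_2^2=-2\eta P,\qquad
\frac{dE}{dt}\le\eta\int|\psi|^{4\sigma+2}-|\psi|^{2\sigma}|\nabla\psi|^2\,dx,
\end{equation}
and $\frac{d}{dt}\|\nabla\psi\|_2^2\le2(\sigma-\eta)\int|\psi|^{2\sigma}|\nabla\psi|^2$. By scaling, we always assume in the proof of Theorem \ref{thm:arrest} that
\[
\|\psi_0\|_2^2=\|\nabla\psi_0\|_2^2=\mathcal M(\psi_0)\le m.
\]
In particular $\int P\,dt\le m/(2\eta)$.

The following facts are classical \cite{We,Kw,Ca}. We have $\|Q\|_{p_0}^{p_0}=\frac{d+2}2M_c$ and $r^{(d-1)/2}e^rQ(r)\to\alpha_Q>0$ as $r\to\infty$. The operator $-\Delta+1-(1+\frac4d)Q^{4/d}$ has no radial kernel. Finally,
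\begin{equation}\label{eq:GN}
\|f\|_{p_0}^{p_0}\le\frac{p_0}2\Big(\frac{\|f\|_2^2}{M_c}\Big)^{2/d}\|\nabla f\|_2^2,
\end{equation}
with equality only for multiples of rescaled translates of $Q$.

\subsection{Short intervals}
We call an interval $I$ \emph{short} if $\|\psi\|_{L^{\sigma(d+2)}(I)}\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(d)$ is small.

\begin{lem}\label{lem:short}
Let $\eta\le\sigma$, and let $\psi$ be a solution with $\|\psi(t)\|_{H^1}\le e^{2/s}$. The following holds with constants depending only on $d$.
\begin{enumerate}
\item[(a)] If $I$ is short and starts at $t_0$, then $\|\nabla^j\psi\|_{\S(I)}+\|\nabla^jF(\psi)\|_{L^{p_0'}(I)}\lesssim\|\nabla^j\psi(t_0)\|_2$ for $j=0,1$.
\item[(b)] If $I$ is short and $p_0\le n_1\le n_2\le\sigma(d+2)$, then $\|\psi\|_{L^{n_2}(I)}\lesssim\|\psi\|_{L^{n_1}(I)}^{1-\vartheta}$ for some $0\le\vartheta\lesssim s$.
\item[(c)] Every interval $I$ is a union of at most $C(1+\int_IP\,dt)$ short intervals.
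\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Theorem \ref{thm:lin} and the bound $\|\nabla^jF(\psi)\|_{L^{p_0'}}\lesssim\|\psi\|_{L^{\sigma(d+2)}}^{2\sigma}\|\nabla^j\psi\|_{L^{p_0}}$. By (a) and \eqref{eq:emb}, the $L^{p_0+1/d}(I)$ norm of $\psi$ is at most $Ce^{2/s}$. Since $n_2-n_1\lesssim s$, this norm enters H\"older's inequality with an exponent $\vartheta\lesssim s$, and (b) follows. Taking $n_1=p$, we see that $\int_IP\gtrsim1$ whenever $\|\psi\|_{L^{\sigma(d+2)}(I)}=\varepsilon_0$. This proves (c).
\end{proof}

If $\eta>0$ and $\|\psi(t)\|_{H^1}\le e^{2/s}$ on the whole lifespan, then $\psi$ is global and $[0,\infty)$ is a finite union of short intervals. By (a), $\psi$ scatters in $H^1$. When $\eta\ge\sigma$, the $H^1$ norm does not increase, and the same argument applies with constants depending on $\eta$. We may therefore assume that $\eta\le\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:arrest}\,(i)]
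As long as $\|\psi\|_{H^1}\le e^{2/s}$, Lemma \ref{lem:short} gives $\|\psi\|_{H^1}\le\sqrt{2m}\,e^{C(1+m/\eta)}$. This is less than $e^{1/s}$ if $\eta\ge C_dms$ with $C_d$ large and $s$ is small.
\end{proof}

\subsection{The linear problem in self-similar variables}
For small $b>0$ and $\omega\in\R$, we consider
\begin{equation}\label{eq:ode}
u''=qu,\qquad q(r)=\omega-\frac{b^2r^2}4,\qquad r\ge0.
\end{equation}
Let $u_+$ be the outgoing solution. It is asymptotic at infinity to $|q|^{-1/4}\exp(\ii\int^r|q|^{1/2})$, so that $\Im(\bar u_+u_+')=1$. We fix its phase by $u_+(0)>0$. Then $u_-=\Im u_+$ vanishes at $r=0$, and $u_-'u_+-u_-u_+'=1$. We also set
\[
K(r,r')=u_-(r)u_+(r')-u_+(r)u_-(r').
\]
At $r=r'$, the solutions $K(\cdot,r')$ and $\d_{r'}K(\cdot,r')$ have Cauchy data $(0,1)$ and $(-1,0)$.

Our weight is
\[
\Phi(r)=\int_0^r\Big(1-\frac{b^2\rho^2}4\Big)_+^{1/2}d\rho,\qquad \Phi(\infty)=\frac\pi{2b}.
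\]
It satisfies $\Phi(r)\ge r/2$ for $r\le1/b$. Let $k_0=1$ if $\omega\le\frac12$ and $k_0=(b\sqrt\omega)^{1/3}$ otherwise. For integers $j\ge3$, let $I_j=[j-2,j+2]$. We define
\[
k=|q|^{1/2}+k_0,\qquad |u|_r^2=k(r)|u(r)|^2+\frac{|u'(r)|^2}{k(r)},\qquad \nu_j=\int_{I_j}\frac{dr}{k}.
\]
The next lemma is proved in the Appendix.

\begin{lem}\label{lem:wkb}
The following bounds hold uniformly in $b$ and $\omega$.
\begin{enumerate}
\item[(a)] If $\omega\le1$ and $r\le r'$, every solution of \eqref{eq:ode} satisfies $|u|_r\lesssim e^{\Phi(r')-\Phi(r)}|u|_{r'}$. In particular $|u_\pm|_r\lesssim e^{\pi/2b-\Phi(r)}$.
\item[(b)] If $\omega\ge1$ and $A(r)=\int_r^\infty q_+^{1/2}$, then $|u_-|_r\lesssim e^{-A(r)}$ and $|u_+|_r\sim e^{A(r)}$.
\item[(c)] We have $\int_{I_j}k\lesssim\nu_j^{-1}$, $\sum_jj^{-5/4}\nu_j\lesssim1$, and $\sum_{j\le R}\nu_j\lesssim b^{-1}\log R$ for $R\ge3$.
\end{enumerate}
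\end{lem}

Let $H=-\d_r^2-b^2r^2/4$ be the self-adjoint operator on $L^2(0,\infty)$ with the Dirichlet condition. For $\Im\omega<0$, the square integrable solution of \eqref{eq:ode} is the outgoing one. The kernel of $(H+\omega)^{-1}$ thus has the continuous boundary values
\[
G_\omega(r,r')=u_-(\min(r,r'))\,u_+(\max(r,r')),\qquad \Im G_\omega(r,r')=u_-(r)u_-(r').
\]
By the Weyl--Titchmarsh expansion \cite[Chapter 9]{Te}, the map $\mathcal Fg(\omega)=\pi^{-1/2}\int_0^\infty u_-g\,dr$ is unitary onto $L^2(d\omega)$ and turns $H$ into multiplication by $-\omega$.

\section{Setting up the Contradiction Argument}
In Sections 3--5 we take $d\ge3$, a radial solution $\psi$, and $s^{4/3}\le\eta\le\sigma$. We fix $\delta\in(0,1]$ and $\epsilon\in(0,\frac12]$. Constants may depend on $d$ and on an upper bound for $m$, but not on $\delta$ or $\epsilon$. The symbol $o(1)$ refers to $s\to0$ with $m,\delta,\epsilon$ fixed, uniformly in $\psi$ and $\eta$.

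\begin{defin}
Let $D(t)=2\eta\int_0^tP\le m$. The \emph{exit time} $t_*$ is the first time at which
\[
P(t)=\exp\big(2\delta/s+s^{-1/2}D(t)\big).
\]
If it exists, we set $\lambda_*=P(t_*)^{-1/2}$ and $S=\int_0^{t_*}P\,dt$.
\end{defin}

Note that $s\log(1/\lambda_*)=\delta+o(1)$. Hence $\lambda_*^{-2s}=e^{2\delta}+o(1)$, and up to time $t_*$ the problem is essentially mass-critical.

\begin{lem}\label{lem:exit}
If there is no exit time, then $\psi$ is global and scatters. Otherwise $t_*\gtrsim1$, we have $\|\psi(t)\|_{H^1}\le e^{2/s}$ on $[0,t_*]$, and
\begin{equation}\label{eq:exit}
2\eta S\le m-M_ce^{-2\delta}+o(1),\qquad \int_{t_*-\lambda_*^2}^{t_*}P\,dt\gtrsim1.
\end{equation}
\end{lem}
\begin{proof}
Let $g=|\psi|^{\sigma+1}$. By the H\"older, Gagliardo--Nirenberg and Young inequalities,
\[
\int|\psi|^{4\sigma+2}\le P^{2\sigma/p}\|g\|_p^2\le(\sigma+1)^{-2}\|\nabla g\|_2^2+CP^{1+\frac1{1-s}}.
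\]
So \eqref{eq:laws} gives $E'\lesssim P^{1/(1-s)}D'$. If there is no exit time, this bounds the $H^1$ norm by $e^{2/s}$, and the first claim follows.

Otherwise $P(t)\le\lambda_*^{-2}e^{-s^{-1/2}(D(t_*)-D(t))}$ on $[0,t_*]$, and $P^{s/(1-s)}\lesssim1$ there. Therefore $E\le m+Cs^{1/2}\lambda_*^{-2}$, and
\[
\|\nabla\psi(t)\|_2^2\le(2/p_0+o(1))\lambda_*^{-2}\qquad\text{on }[0,t_*].
\]
The bound $t_*\gtrsim1$ follows from the local theory.

The rescaled solution $\tilde\psi(t,x)=\lambda_*^{1/\sigma}\psi(t_*+\lambda_*^2t,\lambda_*x)$ is bounded in $H^1$ on $[-1,0]$. It satisfies
\[
\|\tilde\psi(0)\|_p^p=\lambda_*^{-2s},\qquad\|\nabla\tilde\psi(0)\|_2^2\le(2/p_0+o(1))\lambda_*^{-2s}.
\]
By H\"older's inequality, $\|\tilde\psi(0)\|_{p_0}^{p_0}\ge\lambda_*^{-2s}-o(1)$. Then \eqref{eq:GN} yields $\|\tilde\psi(0)\|_2^2\ge M_c-o(1)$. This means $\|\psi(t_*)\|_2^2\ge M_ce^{-2\delta}-o(1)$, which is the first bound in \eqref{eq:exit}. Finally, $\d_t\tilde\psi$ is bounded in $H^{-1}$, so $\tilde\psi$ is uniformly H\"older continuous in time with values in $L^p$. This gives the second bound.
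\end{proof}

From now on we assume that $t_*$ exists. We define $T=t_*+\lambda_*^2$, $t_1=T-s$ and $t_2=t_*-\lambda_*^2$, so that $0<t_1<t_2$. Since $S\le m/(2\eta)$, Lemma \ref{lem:short} gives
\begin{equation}\label{eq:crude}
\|\psi\|_{L^{\sigma(d+2)}([0,t_*])}^{2\sigma}+\|F(\psi)\|_{L^{p_0'}([0,t_*])}\le s^{-2}.
\end{equation}
We now show that the mass which concentrates at time $t_*$ cannot arrive from far away.

\begin{lem}\label{lem:core}
There is $N=N(d)$ such that, for all $t_0\in[t_1,t_2]$,
\[
\int_{|x|\le s^{-N}\sqrt{T-t_0}}|\psi(t_0,x)|^2\,dx\gtrsim1.
\]
\end{lem}
\begin{proof}
Let $I=[t_0,t_*]$. Suppose that $\|e^{\ii(t-t_0)\Delta}\psi(t_0)\|_{L^{p_0}(I)}\le\varepsilon_1$ for a small constant $\varepsilon_1$. By Theorem \ref{thm:lin}, Lemma \ref{lem:short}\,(b) and a continuity argument, $I$ is short and $\|\psi\|_{L^{p_0}(I)}\le2\varepsilon_1$. Then $\int_IP\lesssim\varepsilon_1$, contradicting \eqref{eq:exit}. So the free evolution of $\psi(t_0)$ has $L^{p_0}(I)$ norm $\gtrsim1$.

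Let $Y=s^{-N_1}$ with $N_1$ large, $\theta_0=T-t_0$ and $\rho(t)=Y\sqrt{T-t}$. Let $\phi$ be a rescaled radial cut-off, equal to $1$ for $|x|\le Y\rho(t_0)$ and to $0$ for $|x|\ge2Y\rho(t_0)$. It suffices to prove that the free evolution of $g=(1-\phi)\psi(t_0)$ is $o(1)$ in $L^{p_0}(I)$. Indeed, the Strichartz estimate then gives $\|\phi\psi(t_0)\|_2\gtrsim1$, which is the claim with $N=2N_1+1$.

The region $|x|\ge\rho(t_0)$ contributes $O(Y^{-2c})$ by \eqref{eq:ext}. In the region $|x|\le\rho(t_0)$ we use Duhamel's formula,
\[
g=g_0+(\ii-\eta)(1-\phi)\int_0^{t_0}e^{\ii(t_0-t')\Delta}F(\psi(t'))\,dt',\qquad g_0=(1-\phi)e^{\ii t_0\Delta}\psi_0.
\]
By the Gagliardo--Nirenberg inequality, $g_0$ contributes at most $C(\sqrt{\theta_0}\|\nabla g_0\|_2)^{2/p_0}=o(1)$.

Let $t'<t_0<t$. Completing the square shows that the kernel of $e^{\ii(t-t_0)\Delta}(1-\phi)e^{\ii(t_0-t')\Delta}$ is that of $e^{\ii(t-t')\Delta}$ multiplied by $1-(e^{\ii\theta\Delta}\phi)(z)$, where
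\[
\theta=\frac{(t-t_0)(t_0-t')}{t-t'}\le\theta_0,\qquad z=\frac{(t_0-t')x+(t-t_0)x'}{t-t'}.
\]
This factor is bounded by $1+C\|\hat\phi\|_1\lesssim1$. Interpolating with the $L^2$ bound, we find that the operator has norm $\lesssim(t-t')^{-2/p_0}$ from $L^{p_0'}$ to $L^{p_0}$.

Consider first the sources with $|x'|\le\rho(t')$. Since $\frac{t-t_0}{t-t'}\le\frac{T-t_0}{T-t'}$, we have $|z|\le2\rho(t_0)$, and so $\phi(z)=1$. The factor is then at most $C\theta_0\|\widehat{\Delta\phi}\|_1\lesssim Y^{-4}$. By interpolation, the Hardy--Littlewood--Sobolev inequality and \eqref{eq:crude}, these sources contribute $O(Y^{-8/(d+2)}s^{-2})$.

For the sources with $|x'|\ge\rho(t')$, we split $[0,t_0]$ into the blocks $2^j\theta_0\le T-t'<2^{j+1}\theta_0$, $j\ge0$. On each block, their $L^{p_0'}$ norm is $O(Y^{-2c}s^{-4})$, by \eqref{eq:ext} and \eqref{eq:crude}. The $j$-th block contributes at most $C2^{-j/p_0}$ times this norm. This follows from the Hardy--Littlewood--Sobolev inequality for $j=0$, and from H\"older's inequality in time for $j\ge1$. All contributions are $o(1)$ if $N_1$ is large.
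\end{proof}

\section{Estimates on the Outgoing Radiation}
We pass to self-similar variables by setting
\[
b=\frac{\pi}{(1-\epsilon)|\log s|},\qquad\lambda(t)=\sqrt{2b(T-t)},\qquad\frac{d\tau}{dt}=\frac1{\lambda^2},\qquad r=\frac{|x|}\lambda .
\]
The interval $[t_1,t_2]$ corresponds to a $\tau$-interval $J$, and
\begin{equation}\label{eq:J}
|J|=(1+o(1))\frac{\delta}{sb},\qquad e^{\pi/b}=s^{\epsilon-1}=o(|J|).
\end{equation}
Let $w(\tau,r)=|\mathbb S^{d-1}|^{1/2}\lambda^{1/2}|x|^{(d-1)/2}e^{\ii br^2/4}\psi(t,x)$. Then $\int_0^\infty|w|^2dr=\|\psi\|_2^2\le m$, and
\begin{equation}\label{eq:w}
\ii\d_\tau w+\d_r^2w+\frac{b^2r^2}4w=\V w,\qquad \V=\frac{(d-1)(d-3)}{4r^2}-(1+\ii\eta)\lambda^2|\psi|^{2\sigma}.
\end{equation}
We have $\lambda^2|\psi|^{2\sigma}\lesssim\lambda^{-2s\sigma}r^{-(d-1)\sigma}|w|^{2\sigma}$, where $\lambda^{-2s}\lesssim1$ on $J$. Since $d\ge3$, we also have $\sigma\le\frac34$ and $(d-1)\sigma\ge\frac43$. The mass alone therefore gives
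\begin{equation}\label{eq:V}
\|\V(\tau)\|_{L^{1/\sigma}(I_j)}\lesssim j^{-4/3}\qquad\text{for all }\tau\in J,\ j\ge3.
\end{equation}
This uniform bound lets us treat \eqref{eq:w} as a linear equation away from the origin.

\subsection{A weighted linear estimate}
Let $\chi_j=\chi(\cdot-j)$ be a partition of unity with $\chi\in C_c^\infty(-1,1)$. We define
\begin{align*}
\|u\|_X^2&=\int_J\sum_{j\ge3}j^{-5/4}e^{2\Phi(j)}\|\chi_ju\|_{H^{1/2}}^2\,d\tau,\\
\|f\|_{X'}^2&=\int_J\sum_{j\ge3}j^{5/4}e^{2\Phi(j)}\|\chi_jf\|_{H^{-1/2}}^2\,d\tau.
\end{align*}

\begin{lem}\label{lem:carl}
Let $u\in C(J,L^2)$ solve $\ii\d_\tau u-Hu=f$, where $f\in L^2(J,L^2)$ is supported in $r\ge3$. Set $\mathcal A=\|f\|_{X'}+e^{\pi/2b}\sup_J\|u\|_{L^2}$. Then, for $R\ge3$,
\[
\|u\|_X\lesssim\mathcal A,\qquad \int_J\sum_{3\le j\le R}e^{2\Phi(j)}\|\chi_ju\|_{L^2}^2\,d\tau\lesssim b^{-1}\log R\;\mathcal A^2 .
\]
The constants do not depend on $J$.
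\end{lem}
\begin{proof}
By approximation we may assume that $f$ has compact support in $r$. We extend $f$ by zero and $u$ by the free evolution outside $J$. Then
\[
u=e^{-\ii\tau H}u_{\rm in}-\ii\int_{-\infty}^\tau e^{-\ii(\tau-\tau')H}f(\tau')\,d\tau'.
\]
Both $u_{\rm in}$ and $\int_Je^{\ii\tau H}f\,d\tau$ have $L^2$ norm at most $2\sup_J\|u\|_{L^2}$.

Let $\hat u(\omega)=\int e^{-\ii\omega\tau}u\,d\tau$. Then $\hat u=a_0u_--G_\omega\hat f$, where $a_0(\omega)$ is a constant multiple of $\mathcal Fu_{\rm in}$. Similarly, $a_1(\omega)=\int_0^\infty u_-\hat f(\omega)\,dr$ is a constant multiple of $\mathcal F\int_Je^{\ii\tau H}f\,d\tau$. Hence
\begin{equation}\label{eq:leak}
\|a_0\|_{L^2(d\omega)}+\|a_1\|_{L^2(d\omega)}\lesssim\sup_J\|u\|_{L^2}.
\end{equation}
In other words, the total radiation is bounded by the mass, however long $J$ is.

We write $\hat u=h-\Gamma\hat f$ in two different ways. For $\omega>1$ we take $h=a_0u_-$ and $\Gamma=G_\omega$. For $\omega\le1$ we integrate from infinity, and take $h=a_0u_--a_1u_+$ and $\Gamma(r,r')=K(r,r')\mathbf 1_{r'>r}$. In both cases $\Gamma$ is continuous. Note that $q_+^{1/2}\ge\Phi'$ when $\omega>1$. So in both cases Lemma \ref{lem:wkb} gives
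\begin{gather*}
|h|_r\lesssim(|a_0|+|a_1|)\,e^{\pi/2b-\Phi(r)},\\
|\Gamma|+\frac{|\d_r\Gamma|}{k(r)}+\frac{|\d_{r'}\Gamma|}{k(r')}\lesssim\frac{e^{\Phi(r')-\Phi(r)}}{\sqrt{k(r)k(r')}}.
\end{gather*}

Let $\Gamma_{jl}=e^{\Phi(j)-\Phi(l)}\chi_j\Gamma\tilde\chi_l$, where $\tilde\chi_l\in C_c^\infty(I_l)$ equals $1$ on the support of $\chi_l$. We compute Hilbert--Schmidt norms and use Lemma \ref{lem:wkb}\,(c). This gives
\begin{gather*}
\|\Gamma_{jl}\|_{L^2\to L^2}^2\lesssim\nu_j\nu_l,\qquad
\|\Gamma_{jl}\|_{L^2\to H^1}^2\lesssim(\nu_j+\nu_j^{-1})\nu_l,\\
\|\Gamma_{jl}\|_{H^{-1}\to L^2}^2\lesssim\nu_j(\nu_l+\nu_l^{-1}).
\end{gather*}
By interpolation,
\[
\|\Gamma_{jl}\|_{H^{-1/2}\to H^{1/2}}^2\lesssim(1+\nu_j)(1+\nu_l),\qquad
\|\Gamma_{jl}\|_{H^{-1/2}\to L^2}^2\lesssim\nu_j(1+\nu_l).
\]
The term $h$ is estimated in the same way. We obtain
\[
e^{2\Phi(j)}\|\chi_j\hat u\|_{H^{1/2}}^2\lesssim(1+\nu_j)B(\omega)^2,\qquad e^{2\Phi(j)}\|\chi_j\hat u\|_{L^2}^2\lesssim\nu_jB(\omega)^2,
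\]
where
\[
B(\omega)=\sum_l(1+\nu_l)^{1/2}e^{\Phi(l)}\|\chi_l\hat f\|_{H^{-1/2}}+e^{\pi/2b}(|a_0|+|a_1|).
\]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:wkb}\,(c), \eqref{eq:leak} and Plancherel's theorem, $\int B^2d\omega\lesssim\mathcal A^2$. Summing in $j$ with Lemma \ref{lem:wkb}\,(c) and integrating in $\omega$ completes the proof.
\end{proof}

\subsection{Confinement of the core}
Let $R_s=s^{-N}/\sqrt{2b}$, with $N$ as in Lemma \ref{lem:core}. We define
\[
\W(\tau)=\int_0^{1/b}\frac{e^{2\Phi(r)}}{(1+r)^2}|w|^2\,dr+\frac1b\int_{1/b}^{R_s}|w|^2\,dr .
\]

\begin{prop}\label{prp:W}
We have $\int_J\W\,d\tau\lesssim S+o(|J|)$.
\end{prop}
\begin{proof}
Let $r_0\ge10$ be a constant to be chosen. We first show that, for any fixed $\phi_1\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:inner}
\int_J\|w\|_{L^2(0,r_0+2)}^2+\|\phi_1w\|_{H^{1/2}}^2\,d\tau\lesssim_{r_0,\phi_1}S+\log(1/\lambda_*)= S+o(|J|).
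\end{equation}
By Lemma \ref{lem:short}, we can split $[t_1,t_2]$ into $O(S+\log(1/\lambda_*))$ short intervals on which $\lambda$ varies by at most a factor $2$. On each of them, we rescale $\psi$ by one value of $\lambda$, preserving the $L^2$ norm. The local smoothing estimate of Theorem \ref{thm:lin} and Lemma \ref{lem:short}\,(a) then bound the contribution of the interval by a constant. This proves \eqref{eq:inner}.

Let $\phi$ be smooth, with $\phi=0$ for $r\le r_0$ and $\phi=1$ for $r\ge r_0+1$. The function $u=\phi w$ solves $\ii\d_\tau u-Hu=f$, with
\[
f=\V u+2\phi'\d_rw+\phi''w.
\]
Since $\psi$ is radial and bounded in $H^1$, we have $f\in L^2(J,L^2)$ and $\|u\|_X<\infty$. On the line, $H^{1/2}\subset L^{2/(1-\sigma)}$. Hence \eqref{eq:V} gives $\|\chi_j\V u\|_{H^{-1/2}}\lesssim j^{-4/3}\|\chi_ju\|_{H^{1/2}}$, and so
\[
\|\V u\|_{X'}\lesssim r_0^{-1/12}\|u\|_X.
\]
We fix $r_0$ so large that this term is absorbed in Lemma \ref{lem:carl}. The other two terms of $f$ are controlled by \eqref{eq:inner}. Together with \eqref{eq:J}, this gives
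\[
\|u\|_X^2\lesssim\mathcal A^2\lesssim S+o(|J|).
\]
This bound and \eqref{eq:inner} control the first part of $\W$. By the second estimate of Lemma \ref{lem:carl}, the other part contributes at most $Cb^{-2}e^{-1/b}\log R_s\,\mathcal A^2=o(\mathcal A^2)$.
\end{proof}

\section{Proof of the Arrest of Collapse}
By Lemma \ref{lem:core}, $\W\gtrsim1$ on $J$. Proposition \ref{prp:W} then shows that any solution with an exit time satisfies
\begin{equation}\label{eq:Slow}
S\gtrsim|J|\sim\frac{\delta\,|\log s|}{s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:arrest}\,(ii)]
Take $\delta=1$ and $\epsilon=\frac12$. If the exit time exists, \eqref{eq:Slow} gives $\eta\le m/(2S)\lesssim s/|\log s|$. So there is no exit time when $\kappa(m)$ is large, and Lemma \ref{lem:exit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arrest}\,(iii)]
Choose $\epsilon\in(0,\frac12]$ with $\kappa(1-\epsilon)^2\ge\kappa_*$. Then
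\[
\eta\ge\frac2{d+2}\,\frac{sb}{1-\epsilon}.
\]
Suppose that the claim fails. Let $\delta_n=1/n$ and $m_n=M_c+\delta_n^2$. For each $n$ there are arbitrarily small $s$ and solutions of size at most $m_n$ that have an exit time, with $\delta=\delta_n$. We pick $s=s_n\le1/n$ so small that all the $o(1)$ terms above are at most $\delta_n^2$. We omit the index $n$ where possible. By \eqref{eq:Slow}, $\eta\to0$.

\emph{Step 1: choice of a time.} Let $P_Q=\frac{d+2}2M_c$ and $\tilde P(\tau)=\lambda^2P(t)$. By \eqref{eq:exit}, $2\eta S\le2\delta_nM_c+O(\delta_n^2)$. With \eqref{eq:J}, this gives
\[
\int_J\tilde P\,d\tau\le S\le(1-\epsilon+O(\delta_n))P_Q|J|.
\]
By Proposition \ref{prp:W}, there is $\epsilon'>0$ independent of $n$ such that, for large $n$,
\[
\int_J(\tilde P+\epsilon'\W)\,d\tau\le(1-\tfrac23\epsilon)P_Q|J|.
\]
Let $\tau_n\in J$ be a maximum point of a primitive of $\tilde P+\epsilon'\W-(1-\frac\epsilon2)P_Q$. This integrand is at least $-P_Q$, and its integral over $J$ is at most $-\frac\epsilon6P_Q|J|$. So $\tau_n$ lies at distance at least $\epsilon|J|/6\to\infty$ from the right endpoint of $J$. By maximality,
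\begin{equation}\label{eq:sun}
\int_{\tau_n}^{\tau_n+a}(\tilde P+\epsilon'\W)\,d\tau\le(1-\tfrac\epsilon2)P_Q\,a\qquad\text{for }0\le a\le\epsilon|J|/6.
\end{equation}

\emph{Step 2: the limit solution.} Let $t^n$ and $\lambda_n$ be the time and scale corresponding to $\tau_n$. Set $v_n(t,x)=\lambda_n^{1/\sigma}\psi(t^n+\lambda_n^2t,\lambda_nx)$. We have $\lambda_n^{2s}\to1$, so $\limsup\|v_n(t)\|_2^2\le M_c$. On bounded intervals of $t$ and $r$, we have $\lambda/\lambda_n\to1$, $\tau-\tau_n\to t$ and $\Phi(r)\to r$.

By \eqref{eq:sun}, Lemma \ref{lem:short} and Theorem \ref{thm:lin}, the sequence $v_n$ is bounded in $\S([0,a])$ and in $L^2([0,a],H^{1/2}_{loc})$ for each $a$. Also, $F(v_n)$ is bounded in $L^{p_0'}([0,a])$. By the Aubin--Lions lemma, a subsequence converges in $L^2_{loc}$ and almost everywhere. The limit $v$ is a radial solution of
\[
\ii\d_tv+\Delta v+|v|^{4/d}v=0\qquad\text{on }[0,\infty).
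\]
It belongs to $\S([0,a])$ for all $a$, and $\|v(t)\|_2^2\le M_c$. By Fatou's lemma,
\begin{equation}\label{eq:lim}
\int_0^a\!\!\int|v|^{p_0}\,dx\,dt\le(1-\tfrac\epsilon2)P_Q\,a,\qquad\int_0^a\!\!\int\frac{e^{2|x|}}{(1+|x|)^2}|v|^2\,dx\,dt\lesssim_\epsilon a .
\end{equation}
Moreover $v\neq0$. Indeed, Lemma \ref{lem:core} gives $\int_0^{R_s}|w|^2dr\gtrsim1$. By \eqref{eq:sun}, the part $R\le r\le R_s$ of this integral has a small average over $[\tau_n,\tau_n+1]$ when $R$ and $n$ are large.

\emph{Step 3: the limit is a soliton.} By \eqref{eq:lim}, there are times $t'<t''$ at which $xv\in L^2$. The operator $x+2\ii(t-t')\nabla$ commutes with the linear equation and acts on $|v|^{4/d}v$ as a derivative does. The argument of Lemma \ref{lem:short}\,(a) thus shows that $(x+2\ii(t-t')\nabla)v(t)\in L^2$ for $t\ge t'$. Hence $v(t'')\in H^1$, and $v$ is an $H^1$ solution of finite variance for $t\ge t''$.

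The virial identity \cite{Ca} gives $\|xv(t)\|_2^2=8E_0t^2+O(t)$, where $E_0$ is the mass-critical energy of $v$. The second bound in \eqref{eq:lim} forces $E_0\le0$. Since $0<\|v\|_2^2\le M_c$, equality must hold in \eqref{eq:GN}, and $\|v\|_2^2=M_c$. Therefore
\[
|v(t,x)|=\mu^{d/2}Q(\mu x)\qquad\text{for some }\mu>0\text{ and all }t\ge t''.
\]
The second bound in \eqref{eq:lim} and the asymptotics of $Q$ give $\mu\ge1$. But then $\int|v|^{p_0}dx=\mu^2P_Q\ge P_Q$, which contradicts the first bound in \eqref{eq:lim} for large $a$.
\end{proof}

\section{The case of weak damping}
We now prove Theorem \ref{thm:bu}, for any $d\ge1$. Fix $\epsilon>0$ with $\kappa\le(1-2\epsilon)\kappa_*$, and let $0\le\eta\le\kappa s/|\log s|$. We let $b$ vary in $[b_-,b_+]$, where
\[
b_-=\frac{(1-\epsilon)\pi}{|\log s|},\qquad b_+=\frac{2\pi}{|\log s|}.
\]
We also set $r_1=|\log s|^2\sim b^{-2}$ and $\gamma=\frac1\sigma+\frac\ii b$. Here $o(1)$ refers to $s\to0$, uniformly in $\eta$ and $b$.

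For $t<0$ and $\lambda=\sqrt{2b|t|}$, the function
\begin{equation}\label{eq:Psi}
\Psi(t,x)=\lambda^{-\gamma}U(|x|/\lambda)
\end{equation}
solves the equation in \eqref{eq:main} if and only if
\begin{equation}\label{eq:U}
\Delta U-U+\ii b\big(\tfrac1\sigma U+rU'\big)+(1+\ii\eta)|U|^{2\sigma}U=0 .
\end{equation}

\subsection{Construction of the dissipative profile}
\begin{prop}\label{prp:profile}
For small $s$ there are $b\in[b_-,b_+]$ and a radial $C^2$ solution $U$ of \eqref{eq:U} with the following properties. We have $|U|\lesssim1$, $|U'|\le b^{-C}$, $U\to Q$ in $C^1_{loc}$ as $s\to0$, and $\int_{|y|\le r_1}|U|^2dy=M_c+o(1)$. For $r\ge r_1$,
\begin{equation}\label{eq:far}
U=c\,r^{-\gamma}e^{g(r^2)},\qquad |c|^2\le s^{1/3},
\end{equation}
where $g$ is holomorphic in $\Re\zeta>r_1^2/4$ and $|g(\zeta)|+|\zeta g'(\zeta)|\lesssim b^{-3}/|\zeta|$.
\end{prop}
\begin{proof}
\emph{Step 1: the far field.} Let $|c|\le1$, $h=2\zeta g'$ and $g^*(\zeta)=\overline{g(\bar\zeta)}$. For $U$ of the form \eqref{eq:far}, equation \eqref{eq:U} becomes
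\[
2\zeta h'+\ii b\zeta h+Z=0,\qquad Z=(h-\gamma)(h-\gamma+d-2)+(1+\ii\eta)|c|^{2\sigma}e^{\sigma(g+g^*)}.
\]
We solve it on the half-plane $\Re\zeta>r_1^2/4$, in the integral form
\[
h(\zeta)=\frac\ii2\int_0^\infty e^{-by/2}\,\frac{Z(\zeta+\ii y)}{\zeta+\ii y}\,dy,\qquad g(\zeta)=-\int_0^\infty\frac{h(\zeta+y)}{2(\zeta+y)}\,dy .
\]
We use the norm $\|h\|=\sup|\zeta h|$ on holomorphic functions. The second formula gives $|\zeta g|\lesssim\|h\|$. The first defines a function of norm $\lesssim b^{-1}\sup|Z|$. On the ball $\|h\|\le C_0b^{-3}$ we have $|g|+|h|\lesssim C_0 b$. Hence $|Z|\lesssim b^{-2}$, and $h\mapsto Z$ has Lipschitz constant $O(b^{-1}r_1^{-2})$. For large $C_0$, the map is thus a contraction of this ball, with constant $O(b^2)$. Its fixed point is continuous in $(b,|c|)$.

\emph{Step 2: crossing the barrier.} Let $w=r^{(d-1)/2}e^{\ii br^2/4}U$, and take $\omega=1$ in \eqref{eq:ode}. Equation \eqref{eq:U} becomes
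\[
w''-qw=\V w,\qquad\V=\frac{(d-1)(d-3)}{4r^2}+\ii bs-(1+\ii\eta)|U|^{2\sigma}.
\]
The flux $\mathcal J=\Im(\bar ww')$ satisfies
\begin{equation}\label{eq:flux}
\mathcal J'=(bs-\eta|U|^{2\sigma})|w|^2.
\end{equation}
By Lemma \ref{lem:wkb}\,(b), $|u_+|_r\sim e^{\pi/2b-\Phi(r)}$. Any limit of $e^{-\pi/2b}u_+$ as $b\to0$ is therefore a nonzero decaying solution of $u''=u$. Hence $u_+(0)\sim e^{\pi/2b}$, and $u_+/u_+(0)\to e^{-r}$ in $C^1_{loc}$.

For $\alpha$ near $\alpha_Q$, we take $|c|=\alpha\sqrt{2/b}/u_+(0)$. Then $|c|^2\lesssim b^{-1}s^{1/2}$. At $r=r_1$, both $w'/w$ and $u_+'/u_+$ equal $(1+o(1))\ii br_1/2$. Also $|w|^2=(1+o(1))|c|^2/r_1$ and $|u_+|^2=(2+o(1))/(br_1)$ there. It follows that
\begin{equation}\label{eq:Jout}
\mathcal J(r_1)\sim e^{-\pi/b}.
\end{equation}
Let $w_0$ be the solution of \eqref{eq:ode} with the same Cauchy data as $w$ at $r_1$. For a suitable phase of $c$, Lemma \ref{lem:wkb}\,(a) gives $|w_0-\alpha u_+/u_+(0)|_r=o(1)e^{-\Phi(r)}$ for $r\le r_1$.

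We continue $w$ inward by solving
\[
w=w_0-\int_r^{r_1}K(r,r')\,\V w\,dr'.
\]
By Lemma \ref{lem:wkb}\,(a), the function $y(r)=e^{\Phi(r)}|w|_r$ satisfies $y(r)\lesssim1+\int_r^{r_1}|\V|k^{-1}y\,dr'$. We have $k\sim1$ for $r\le1/b$, and $k\ge b^{1/3}$ everywhere. So, as long as $y$ is bounded, $\int_R^{r_1}|\V|k^{-1}\lesssim R^{-1}+o(1)$. For a fixed large $R$, the solution therefore exists on $[R,r_1]$ and satisfies
\begin{equation}\label{eq:wdec}
|w|_r\lesssim e^{-\Phi(r)}.
\end{equation}
By dominated convergence, $w$ converges in $C^1_{loc}[R,\infty)$, uniformly in $\alpha$, to the solution of
\[
w_\alpha=\alpha e^{-r}+\int_r^\infty\sinh(r'-r)\Big(\frac{(d-1)(d-3)}{4r'^2}-\big|r'^{-\frac{d-1}2}w_\alpha\big|^{4/d}\Big)w_\alpha\,dr'.
\]
This solution is positive and $C^1$ in $\alpha$. For $\alpha=\alpha_Q$ it equals $r^{(d-1)/2}Q$.

\emph{Step 3: matching.} Let $w_{\rm ex}$ be the solution just constructed. Let $w_{\rm in}$ correspond to the solution of \eqref{eq:U} on $[0,R]$ with $U(0)=\mu$ and $U'(0)=0$, for $\mu$ near $Q(0)$. The two pieces match up to a constant phase exactly when
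\[
\Xi_1=\big(|w_{\rm in}|-|w_{\rm ex}|,\ |w_{\rm in}|'-|w_{\rm ex}|'\big)(R)\quad\text{and}\quad\Xi_2=\mathcal J_{\rm in}(R)-\mathcal J_{\rm ex}(R)
\]
both vanish. These functions are continuous in $(\mu,\alpha,b)$.

As $s\to0$, $\Xi_1$ converges uniformly to a $C^1$ function of $(\mu,\alpha)$ that vanishes at $(Q(0),\alpha_Q)$. Its two partial derivatives there are, up to sign, the Cauchy data of a regular and of a decaying radial solution of the equation linearized at $Q$. They are independent, because this operator has no radial kernel. Compose $\Xi_1$ with the inverse of this differential, and take a small square centered at $(Q(0),\alpha_Q)$. For small $s$, each component then has opposite signs on the corresponding opposite sides of the square.

By \eqref{eq:flux}, with $U$ denoting the function made of the two pieces,
\[
\Xi_2=\int_0^{r_1}\big(bs|U|^2-\eta|U|^p\big)r^{d-1}dr-\mathcal J(r_1),
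\]
which is the exact form of \eqref{eq:balance}. If the square and $s$ are small, then by \eqref{eq:wdec} the integrals of $|U|^2$ and $|U|^p$ over $|y|\le r_1$ are as close as we wish to $M_c$ and $\frac{d+2}2M_c$. At $b=b_-$ we have
\[
\frac{d+2}2\,\eta\le\frac{1-2\epsilon}{1-\epsilon}\,bs,\qquad e^{-\pi/b}=s^{1/(1-\epsilon)}=o(bs).
\]
So $\Xi_2>0$ there, by \eqref{eq:Jout}. At $b=b_+$ we have $e^{-\pi/b}=s^{1/2}$, so $\Xi_2<0$. The Poincar\'e--Miranda theorem gives a common zero of $\Xi_1$ and $\Xi_2$. At this zero $(\mu,\alpha)\to(Q(0),\alpha_Q)$, and the stated bounds follow from Step 1 and \eqref{eq:wdec}.
\end{proof}

\subsection{Localization of the profile}
The solution \eqref{eq:Psi} has infinite mass. We must cut off its tail while keeping $\mathcal M$ close to $M_c$, and this requires quantitative bounds. Let $n=\lceil C_1/b\rceil$, where $C_1$ is a large constant to be chosen, and let $t_0=n^{-10}$.

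\begin{lem}\label{lem:app}
There is a radial $\tilde\Psi\in C([-t_0,0),H^1)$, equal to $\Psi$ for $|x|\le3$, such that
\[
\mathcal R=\ii\d_t\tilde\Psi+\Delta\tilde\Psi+(1+\ii\eta)F(\tilde\Psi)\qquad\text{satisfies}\qquad\|\mathcal R(t)\|_{H^1}\le|t|^n.
\]
For $|x|\ge3$ we have $|\tilde\Psi|+n^{-2}|\nabla\tilde\Psi|\lesssim|c|\,|x|^{-1/\sigma-1}$.
\end{lem}
\begin{proof}
For $\rho=|x|\ge2$, we have $\Psi=ce^G$ with $G=-\gamma\log\rho+g(\rho^2/\lambda^2)$. The equation reads $\d_tG=\ii\N(G)$, where
\[
\N(G)=G''+\frac{d-1}\rho G'+(G')^2+(1+\ii\eta)|c|^{2\sigma}e^{2\sigma\Re G}.
\]
Let $\vartheta$ be a cut-off with $\vartheta=0$ for $\rho\le3$, $\vartheta=1$ for $\rho\ge4$, and $|\vartheta^{(l)}|\le C^{l+1}(l!)^2$. Set $G^0=G-\vartheta\log\rho$. For $j\le5n$ and a small constant $c_0$, we use the algebra norms
\[
\|f\|_{(j)}=\sum_{l\le j}\frac{(c_0/n)^l}{l!}\sup_{\rho\ge2}|\d_\rho^lf|.
\]
They satisfy $\|f'\|_{(j-1)}\lesssim n^2\|f\|_{(j)}$. By the Cauchy estimates for $g$ and the bounds on $\vartheta$, the norms of $G'$ and $(G^0)'$ are $O(n)$. Those of $1/\rho$, $e^{2\sigma\Re G}$ and $e^{2\sigma\Re G^0}$ are $O(1)$. Hence $\|\N(G^0)-\N(G)\|_{(5n-2)}\lesssim n^4$. Moreover, $f\mapsto\N(G^0+f)$ is Lipschitz with constant $Cn^4$ from the unit ball of $\|\cdot\|_{(j)}$ to $\|\cdot\|_{(j-2)}$.

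We define $f_0=0$ and
\[
f_{l+1}(t)=\ii\int_0^t\big(\N(G^0+f_l)-\N(G)\big)\,dt'.
\]
Every $f_l$ vanishes for $\rho\le3$. By induction, $\|f_l-f_{l-1}\|_{(5n-2l)}\le(Cn^4|t|)^l$ for $l\le2n$. We set $\tilde\Psi=ce^{G^0+f_{2n}}$ for $\rho\ge2$, and $\tilde\Psi=\Psi$ for $\rho\le2$. The pointwise bounds are then clear, and
\[
\mathcal R=\tilde\Psi\,\big(\N(G^0+f_{2n})-\N(G^0+f_{2n-1})\big).
\]
Thus $\|\mathcal R\|_{H^1}\lesssim n^8(Cn^4|t|)^{2n}=n^8(C^2n^8|t|)^n|t|^n$. This is at most $|t|^n$ for $|t|\le n^{-10}$ and large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bu}]
We have $|\tilde\Psi|^{2\sigma}\le C/(b|t|)$, with $C$ independent of $C_1$. Also, all the norms $\|\tilde\Psi(t)\|_{W^{1,\ell}}$ with $2\le\ell\le\infty$ are at most $|t|^{-C}$. We look for $\psi=\tilde\Psi+\xi$, where
\[
\xi(t)=-\int_t^0e^{\ii(t-t')\Delta}\Big[(\ii-\eta)\big(F(\tilde\Psi+\xi)-F(\tilde\Psi)\big)+\ii\mathcal R\Big]dt'.
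\]
Let $\nu=\min(1,4/d)$. We consider the set of radial $\xi$ such that
\[
\|\xi\|_{\S([t,0))}\le|t|^n,\qquad\|\nabla\xi\|_{\S([t,0))}\le|t|^{\nu n/2}\qquad\text{for }-t_0\le t<0.
\]
It is complete for the distance $\sup_t|t|^{-n}\|\xi-\xi'\|_{\S([t,0))}$. By \eqref{eq:emb}, its elements satisfy $\|\xi\|_{L^{\sigma(d+2)}([t,0))}\lesssim|t|^{(1-s)n}$. We use the pointwise bounds
\begin{align*}
|F(\tilde\Psi+\xi)-F(\tilde\Psi+\xi')|&\lesssim(|\tilde\Psi|^{2\sigma}+|\xi|^{2\sigma}+|\xi'|^{2\sigma})|\xi-\xi'|,\\
|\nabla(F(\tilde\Psi+\xi)-F(\tilde\Psi))|&\lesssim(|\tilde\Psi|^{2\sigma}+|\xi|^{2\sigma})|\nabla\xi|+(|\xi|^{2\sigma}+|\xi|^\nu|\tilde\Psi|^{2\sigma-\nu})|\nabla\tilde\Psi|.
\end{align*}
We estimate these terms as follows.
\begin{itemize}
\item The terms with the factor $|\tilde\Psi|^{2\sigma}$ are placed in $L^1L^2$. Integration in time gains a factor $C/(bn)\le C/C_1$.
\item The terms $(|\xi|^{2\sigma}+|\xi'|^{2\sigma})|\xi-\xi'|$ and $|\xi|^{2\sigma}|\nabla\xi|$ are placed in $L^{p_0'}$, and gain a factor $|t|^{\sigma n}$.
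\item The two terms with $\nabla\tilde\Psi$ are placed in $L^{p_0'}$ and $L^1L^2$ respectively. By H\"older's inequality on dyadic time intervals, their norms are $O(|t|^{(1-s)\nu n-C})$.
\item The error $\mathcal R$ contributes $O(|t|^{n+1})$.
\end{itemize}
For $C_1$ large and $s$ small, Theorem \ref{thm:lin} shows that the map is a contraction of our set.

We obtain a radial solution $\psi\in C([-t_0,0),H^1)$. Since $\nabla U\in L^2$ by \eqref{eq:far}, we have $\|\nabla\psi(t)\|_2\sim\lambda^{s-1}$ as $t\to0$, with constants depending on $s$. So $\psi$ blows up at $t=0$ with the stated rate.

At $t=-t_0$, the scale $\lambda$ is comparable to a fixed power of $b$. Hence $\lambda^{2s}=1+o(1)$ and $\|\nabla\psi\|_2^{2s}=1+o(1)$. By Proposition \ref{prp:profile} and Lemma \ref{lem:app},
\[
\|\psi(-t_0)\|_2^2=\lambda^{2s}(M_c+o(1))+O\big(|c|^2\log(1/\lambda)\big)+o(1)=M_c+o(1).
\]
Thus $\psi_0=\psi(-t_0)$ satisfies $\mathcal M(\psi_0)\le m$ for small $s$.
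\end{proof}

\section{Appendix}
Here we prove Lemma \ref{lem:wkb}. We use the Liouville--Green approximation \cite[Chapter 6, Theorems 2.1 and 2.2]{Ol}. On an interval where $q\neq0$, equation \eqref{eq:ode} has solutions
\[
|q|^{-1/4}\exp\Big(\pm\int^r\sqrt q\Big)(1+e_\pm),\qquad |e_\pm|+|q|^{-1/2}|e_\pm'|\lesssim\mathcal E,
\]
provided that $\mathcal E=\int|q''||q|^{-3/2}+(q')^2|q|^{-5/2}\,dr$ is small.

We define the turning region as $\{|q|\le\frac14\}$ if $\omega\le\frac12$, and as $\{|q|\le Lk_0^2\}$ if $\omega>\frac12$, where $L$ is a large constant. Its complement consists of at most two intervals, on which $k\sim|q|^{1/2}$. We have $|q''|=b^2/2$ and $|q'|\le b(\omega_++|q|)^{1/2}$. So on these intervals both $\mathcal E$ and $|q'||q|^{-3/2}$ are $O(b)$ in the first case, and $O(L^{-3/2}+b^{1/3})$ in the second. Consequently, between two points of one such interval, $|u|_r$ changes at most by a factor $C\exp|\int q_+^{1/2}|$.

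Suppose first that $\omega>\frac12$. The turning region has length $O(1/k_0)$, and $k\sim k_0$ on it. By Gronwall's inequality, $|u|_r$ changes there by a bounded factor.

Suppose next that $\omega\le\frac12$. On the turning region $k\sim1$, and $(\frac12|u|^2+2|u'|^2)^{1/2}$ varies at an exponential rate of at most $\frac12$. There we also have $(\Phi')^2=q+1-\omega\ge\frac14$. Since $q_+^{1/2}\le\Phi'$ for $\omega\le1$, this proves the first claim in (a). The second follows by letting $r'\to\infty$.

Now let $\omega\ge1$. We have $|u_\pm|_r\lesssim1$ on the turning region and to its right. The bounds above then give $|u_+|_r\lesssim e^{A(r)}$ everywhere. Since $u_-(0)=0$, the two Liouville--Green solutions, normalized at $r=0$, enter $u_-$ with comparable coefficients. So $e^{A(r)}|u_-|_r$ is comparable to a constant on the left of the turning region, and this constant is bounded. This gives $|u_-|_r\lesssim e^{-A(r)}$. Finally, $1=|u_-'u_+-u_-u_+'|\le|u_+|_r|u_-|_r$ gives the lower bound on $u_+$. This proves (b).

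On $I_j$ we have $|q'|\sim b^2j$. Hence $\int_{I_j}|q|^{-1/2}\lesssim(\max_{I_j}|q|)^{-1/2}$, which gives the first bound in (c). If $\omega\le\frac12$, the other two follow from $k\gtrsim1+br$. If $\omega>\frac12$, they follow from
\[
\int_1^\infty r^{-5/4}|q|^{-1/2}dr\lesssim\omega^{-1/2},\qquad\int_0^{R+2}|q|^{-1/2}dr\lesssim b^{-1}\log R.\qquad\qed
\]

\begin{thebibliography}{99}
\bibitem{ACS} P. Antonelli, R. Carles, C. Sparber, \emph{On nonlinear Schr\"odinger-type equations with nonlinear damping}, Int. Math. Res. Not. (2015).
\bibitem{AS} P. Antonelli, B. Shakarov, \emph{On the formation of singularities for the slightly supercritical NLS equation with nonlinear damping}, arXiv:2309.08281.
\bibitem{AnSp} P. Antonelli, C. Sparber, \emph{Global well-posedness for cubic NLS with nonlinear damping}, Comm. Partial Differential Equations 35 (2010).
\bibitem{BMR} Y. Bahri, Y. Martel, P. Rapha\"el, \emph{Self-similar blow-up profiles for slightly supercritical nonlinear Schr\"odinger equations}, Ann. Henri Poincar\'e 22 (2021).
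\bibitem{BW} J. Bourgain, W. Wang, \emph{Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola Norm. Sup. Pisa 25 (1997).
\bibitem{BRW} C. Budd, V. Rottsch\"afer, J. F. Williams, \emph{Multibump, blow-up, self-similar solutions of the complex Ginzburg--Landau equation}, SIAM J. Appl. Dyn. Syst. 4 (2005).
\bibitem{Bu} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998).
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CH} M. Colombo, S. Haffter, \emph{Global regularity for the hyperdissipative Navier--Stokes equation below the critical order}, J. Differential Equations 275 (2021).
\bibitem{CS} P. Constantin, J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988).
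\bibitem{DF} J. Dahne, J.-L. Figueras, \emph{Self-similar singular solutions to the nonlinear Schr\"odinger and the complex Ginzburg--Landau equations}, preprint (2024).
\bibitem{Da} M. Darwich, \emph{On the $L^2$-critical nonlinear Schr\"odinger equation with a nonlinear damping}, Commun. Pure Appl. Anal. 13 (2014).
\bibitem{Dat} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014).
\bibitem{Fi} G. Fibich, \emph{Self-focusing in the damped nonlinear Schr\"odinger equation}, SIAM J. Appl. Math. 61 (2001).
\bibitem{FK} G. Fibich, M. Klein, \emph{Nonlinear-damping continuation of the nonlinear Schr\"odinger equation -- a numerical study}, Phys. D 241 (2012).
\bibitem{KY} T. Kato, K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989).
\bibitem{KVZ} R. Killip, M. Visan, X. Zhang, \emph{The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions three and higher}, Anal. PDE 1 (2008).
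\bibitem{KK} B. Kwak, S. Kwon, \emph{A universal bound on the blow-up rate for the focusing mass-critical nonlinear Schr\"odinger equation}, arXiv:2602.21968.
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989).
\bibitem{MR} F. Merle, P. Rapha\"el, \emph{On a sharp lower bound on the blow-up rate for the $L^2$ critical nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 19 (2006).
\bibitem{MRS} F. Merle, P. Rapha\"el, J. Szeftel, \emph{Stable self-similar blow-up dynamics for slightly $L^2$ super-critical NLS equations}, Geom. Funct. Anal. 20 (2010).
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.
\bibitem{PS} P. Plech\'a\v c, V. \v Sver\'ak, \emph{On self-similar singular solutions of the complex Ginzburg--Landau equation}, Comm. Pure Appl. Math. 54 (2001).
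\bibitem{SS} C. Sulem, P.-L. Sulem, \emph{The nonlinear Schr\"odinger equation}, Springer, 1999.
\bibitem{Te} G. Teschl, \emph{Mathematical methods in quantum mechanics}, 2nd ed., AMS, 2014.
\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\end{thebibliography}

\end{document}
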